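\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}

\title{\bf Pure point diffraction of dense Dirac combs\\
via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cut-and-project scheme and a decaying weight function on internal space
define a Dirac comb whose support may be dense.
Richard proved that such combs are pure point diffractive and computed their
intensities.
We give a short, self-contained proof of this theorem.
After a contraction of direct space, the finite autocorrelation coefficients
are Riemann sums, and their limit follows from dominated convergence.
Fej\'er's theorem then yields the diffraction formula.
The argument needs no equidistribution theorem and no approximation of the
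weight function, and it includes regular model sets.
\end{abstract}

\section{Introduction}

Regular model sets are the standard examples of non-periodic structures with
pure point diffraction.
Their Bragg intensities were computed by Hof~(1995), and the absence of a
continuous component was proved by Schlottmann~(2000) and by Baake and
Moody~(2004).
Averaging over a random tiling ensemble, as in Henley~(1999), suggests
replacing the window of a model set by a weight function of unbounded support.
The resulting Dirac comb lives on a dense subset of Euclidean space.

Richard~(2003), Thm.~10, extended the diffraction formula to such combs, for
continuous weights $f$ on $\R^m$ with $|u|^{m+1+\alpha}|f(u)|$ bounded for some
$\alpha>0$.
His proof starts from the diffraction theory of regular model sets, truncates
$f$, and interchanges the truncation with the infinite volume limit.
Two other routes have been developed since, both on locally compact Abelian
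groups.
Lenz and Richard~(2007) use strongly almost periodic measures and a uniquely
ergodic action on the torus of the scheme.
The second route, which is the closest to ours, rests on Poisson's summation
formula.
It was worked out for compactly supported weights by Baake and Grimm~(2013),
in Euclidean space, and by Richard and Strungaru~(2017a, 2017b).
Feichtinger et al.~(2024) extended it to weights of unbounded support by means
of Wiener amalgams and mild distributions.

All of these proofs pass through a uniform distribution theorem.
In the version of Richard and Strungaru~(2017b), one first identifies the mean
of a positive definite measure with the mass of its Fourier transform at the
origin.
Poisson's formula then gives the density formula for a special class of
weights, which is extended to Riemann integrable weights by approximation from
above and below.
A boundary estimate reduces the autocorrelation to the density formula.
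A second use of Poisson's formula gives the diffraction.

In this paper, everything before that last step is replaced by one
observation.
Contract direct space by the radius $r$ of the averaging ball.
The lattice of the scheme then becomes a grid whose mesh tends to zero, and a
finite autocorrelation coefficient is {\it equal} to the integral of a step
function on this grid.
Dominated convergence gives its limit, together with the bound needed for
summing over a dense set.
The sharp cut-off at the boundary of the ball and the tails of $f$ need no
separate treatment.
Fourier analysis enters the diffraction formula once, through Fej\'er's
theorem.

Several ingredients have precedents.
The covering property behind Lemma~\ref{lem:grid} is the one that makes model
sets relatively dense (Moody~(1997)).
Geometric arguments for uniform distribution go back to Elser~(1986),
Hof~(1998) and Schlottmann~(1998), and Koivusalo and Lagac\'e~(2024) treat the
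density as a lattice point count in anisotropically expanding domains.
Our last step is the Poisson summation argument of Richard and
Strungaru~(2017b), with Fej\'er's theorem in place of Bochner's.
What we add is the direct evaluation of the autocorrelation as a limit of
Riemann sums, for which we know of no earlier source.

Section~2 fixes the setting and proves the lemma on the contracted lattice.
Section~3 derives Richard's theorem from it.
Section~4 specializes to regular model sets and discusses the scope of the
method.

\section{Cut-and-project schemes and Riemann sums}

Let $\widetilde L\subset\R^d\times\R^m$ be a lattice of covolume
$D=|\det(\widetilde L)|$.
We assume that it projects injectively to {\it direct space} $\R^d$, with
image $L$, and densely to {\it internal space} $\R^m$.
Thus $\widetilde L=\{(x,x^\star)\,|\,x\in L\}$ with an additive map
$x\mapsto x^\star$, and $L^\star=\{x^\star\,|\,x\in L\}$ is dense.
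Richard~(2003) also requires $L$ to be dense and the star-map to be injective.
Both properties are allowed here, but neither is used.

The dual lattice consists of all $(k,l)$ such that
$k\cdot x+l\cdot x^\star\in\mathbb Z$ for every $x\in L$.
As $L^\star$ is dense, $k=0$ forces $l=0$.
Hence the dual lattice has the form $\{(k,k^\star)\,|\,k\in L^*\}$, where
$L^*\subset\R^d$ is its projection to direct space.

We write $e(t)=e^{2\pi\imath t}$,
$\widehat g(k)=\int g(t)\,e(-k\cdot t)\,dt$ and
$\widetilde g(t)=\overline{g(-t)}$.
Let $B_r(a)$ be the closed ball of radius $r$ about $a$, and let $B_r=B_r(0)$.
The unit ball of $\R^d$ has characteristic function $\chi$ and volume $b$.
In all limits $r\to\infty$, the center $a\in\R^d$ may depend on $r$ in an
arbitrary way, so that these limits are uniform in $a$.

For $r\ge1$, consider the contracted and shifted lattice
\[
\widetilde L_r=\Big\{\Big(\frac{x-a}{r},\,x^\star\Big)\,\Big|\,x\in L\Big\}.
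\]
Given $(s,u)\in\R^d\times\R^m$, let $(s_r,u_r)$ be the nearest point of
$\widetilde L_r$, ties being broken lexicographically.
The {\it mesh} $\rho_r$ is the supremum over $(s,u)$ of the distance between
$(s,u)$ and $(s_r,u_r)$.
It does not depend on $a$.

\begin{lemma}[Riemann sums]\label{lem:grid}
We have $\rho_r\le\rho_1<\infty$, and $\rho_r\to0$ as $r\to\infty$.
If $G$ is non-negative or absolutely summable on $\widetilde L_r$, then
\begin{equation}\label{eq:riemann}
\frac1{r^d}\sum_{x\in L}G\Big(\frac{x-a}{r},\,x^\star\Big)
=\frac1D\iint G(s_r,u_r)\,ds\,du.
\end{equation}
\end{lemma}

\begin{proof}
The mesh $\rho_1$ is finite since $\widetilde L$ is a lattice, and the
contraction does not increase distances.
Fix $\varepsilon>0$.
The open sets $\widetilde L+\{(t,u)\,:\,|t|<R,\ |u|<\varepsilon\}$ increase
with $R$, and they cover $\R^d\times\R^m$ because $L^\star$ is dense.
By compactness, one of them contains a closed fundamental cell of
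$\widetilde L$.
Being periodic, this set is the whole space.
After contraction, this gives $\rho_r\le R/r+\varepsilon$, whence $\rho_r\to0$.

The points rounded to a given element of $\widetilde L_r$ form its Voronoi
cell.
This is a fundamental domain of the contracted lattice, so it has volume
$D/r^d$.
Integrating cell by cell gives (\ref{eq:riemann}).
\end{proof}

Decay will be measured by the integrable functions
\[
v(t)=(1+|t|)^{-d-1}\quad(t\in\R^d),\qquad
w(u)=(1+|u|)^{-m-\alpha}\quad(u\in\R^m),
\]
where $\alpha>0$ is fixed.
The symbol $\lesssim$ denotes an inequality up to a constant factor, which
never depends on $r$, on $a$, or on the variables displayed.
A bounded shift of the argument changes $v$ and $w$ by at most a constant
factor.
In particular, $v(s_r)\lesssim v(s)$ and $w(u_r-y)\lesssim w(u-y)$.
Since one of $|u|$ and $|u-y|$ is at least $|y|/2$, we also have
\begin{equation}\label{eq:ww}
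\int w(u)\,w(u-y)\,du\le 2\,w(y/2)\int w(u)\,du\lesssim w(y).
\end{equation}

\section{Diffraction of dense Dirac combs}

Call $f:\R^m\to\mathbb C$ {\it admissible} if it is continuous at almost every
point and $|f|\lesssim w$.
Every continuous $f$ with $|u|^{m+1+\alpha}|f(u)|$ bounded is admissible, so
all weights of Richard~(2003) are included.
We fix an admissible $f$ and study the {\it weighted Dirac comb}
\[
\omega=\sum_{x\in L}f(x^\star)\,\delta_x.
\]
A measure $\mu$ is {\it translation bounded} if $\sup_a|\mu|(a+K)<\infty$ for
each compact $K$.
Such a measure integrates all Schwartz functions, and its Fourier transform is
the tempered distribution $\widehat\mu(\varphi)=\mu(\widehat\varphi)$.

\begin{theorem}[Translation boundedness]\label{th:tb}
The comb of an admissible weight is a translation bounded measure.
More precisely, uniformly in $a\in\R^d$,
\begin{equation}\label{eq:count}
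\sum_{x\in L}v(x-a)\,w(x^\star)\lesssim1.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eq:riemann}) with $r=1$, the sum equals
$D^{-1}\iint v(s_1)w(u_1)\,ds\,du\lesssim\iint v(s)w(u)\,ds\,du$.
This implies the first claim, as $v$ has a positive lower bound on every
compact set.
\end{proof}

The intensities will be expressed through the {\it Fourier-Bohr coefficients}
of $\omega$, which are the limits of
\[
c_r(k)=\frac1{\vol(B_r)}\sum_{x\in L\cap B_r(a)}f(x^\star)\,e(-k\cdot x),
\qquad k\in\R^d.
\]

\begin{theorem}[Fourier-Bohr coefficients]\label{th:fb}
For every $k\in\R^d$, the limit $c(k)=\lim_{r\to\infty}c_r(k)$ exists,
uniformly in $a$.
It equals $\widehat f(-k^\star)/D$ if $k\in L^*$, and it vanishes otherwise.
\end{theorem}

\begin{proof}
For $k\in L^*$, we have $e(-k\cdot x)=e(k^\star\cdot x^\star)$ on $L$.
Hence, by (\ref{eq:riemann}),
\[
c_r(k)=\frac1{bD}\iint\chi(s_r)\,f(u_r)\,e(k^\star\cdot u_r)\,ds\,du.
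\]
The modulus of the integrand is $\lesssim 1_{B_{1+\rho_1}}(s)\,w(u)$.
Since $\rho_r\to0$, the integrand tends to $\chi(s)f(u)e(k^\star\cdot u)$
whenever $|s|\ne1$ and $f$ is continuous at $u$.
Dominated convergence gives $c_r(k)\to\widehat f(-k^\star)/D$.

For arbitrary $k$, we use the classical device of shifting the summation
variable.
Fix $z\in L$, replace $x$ by $x+z$ in the definition of $c_r(k)$, multiply by
$e(k\cdot z)$, and subtract the original sum.
By (\ref{eq:riemann}),
\[
|e(k\cdot z)-1|\,|c_r(k)|\le\frac1{bD}\iint
\big|\chi(s_r+z/r)f(u_r+z^\star)-\chi(s_r)f(u_r)\big|\,ds\,du.
\]
By dominated convergence again, the right side tends to
$\|f(\cdot+z^\star)-f\|_1/D$.
Suppose that $c_r(k)$ does not tend to zero.
Then $|e(k\cdot z)-1|\lesssim\|f(\cdot+z^\star)-f\|_1$ for all $z\in L$.
As translation is continuous in $L^1$, the map $z^\star\mapsto e(k\cdot z)$ is
a well-defined, uniformly continuous character of the dense subgroup $L^\star$.
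It therefore extends to a character $u\mapsto e(-l\cdot u)$ of $\R^m$.
This says that $(k,l)$ lies in the dual lattice, so $k\in L^*$.
\end{proof}

\noindent{\bf Remark.}
The case $k=0$ is Weyl's theorem for dense point sets.
It is not used below.
Theorem~\ref{th:fb} serves only to identify the numbers
$\widehat f(-k^\star)/D$ in the diffraction formula as Fourier-Bohr
coefficients.
\vspace{1ex}

The restriction $\omega_r$ of $\omega$ to $B_r(a)$ is a finite measure by
Theorem~\ref{th:tb}.
Its normalized autocorrelation is
\[
\gamma_\omega^{(r)}=\frac{\omega_r*\widetilde{\omega_r}}{\vol(B_r)}
=\sum_{z\in L}\eta_r(z)\,\delta_z,\qquad
\eta_r(z)=\frac1{\vol(B_r)}\sum_{x,\,x-z\,\in\,L\cap B_r(a)}
f(x^\star)\,\overline{f(x^\star-z^\star)}.
\]
The limit will be the comb with weight $h=f*\widetilde f/D$, that is,
\[
h(y)=\frac1D\int f(u)\,\overline{f(u-y)}\,du.
\]
This function is continuous since $f\in L^2$, and it is admissible by
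(\ref{eq:ww}).
Its Fourier transform is $\widehat h=|\widehat f|^2/D$.

\begin{theorem}[Autocorrelation]\label{th:auto}
As $r\to\infty$, the measures $\gamma_\omega^{(r)}$ converge vaguely, uniformly
in $a$, to the translation bounded, positive definite measure
\[
\gamma_\omega=\sum_{z\in L}h(z^\star)\,\delta_z.
\]
\end{theorem}

\begin{proof}
Formula (\ref{eq:riemann}) gives
\[
\eta_r(z)=\frac1{bD}\iint\chi(s_r)\,\chi(s_r-z/r)\,
f(u_r)\,\overline{f(u_r-z^\star)}\,ds\,du.
\]
The integrand tends to $\chi(s)f(u)\overline{f(u-z^\star)}$ whenever $|s|\ne1$
and $f$ is continuous at $u$ and at $u-z^\star$.
Its modulus is $\lesssim1_{B_{1+\rho_1}}(s)\,w(u)\,w(u-z^\star)$, uniformly in
$z$.
By dominated convergence and (\ref{eq:ww}),
\[
\eta_r(z)\to h(z^\star)\qquad\mbox{and}\qquad|\eta_r(z)|\lesssim w(z^\star).
\]
For $g$ continuous with compact support, $\sum_z|g(z)|\,w(z^\star)$ is finite
by (\ref{eq:count}).
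Dominated convergence for sums now gives
$\gamma_\omega^{(r)}(g)\to\gamma_\omega(g)$.
The limit is translation bounded by Theorem~\ref{th:tb}, applied to $h$.
It inherits from $\gamma_\omega^{(r)}$ the inequality
$\gamma_\omega(g*\widetilde g)\ge0$, which is positive definiteness.
\end{proof}

To transform $\gamma_\omega$, we use Fej\'er's theorem in the following form
(Grafakos~(2014), Ch.~3).
Let $P$ be continuous and $\widetilde L$-periodic, let $F$ be a fundamental
cell, and put
\[
P_k=\frac1D\iint_FP(t,u)\,e(k\cdot t+k^\star\cdot u)\,dt\,du
\qquad(k\in L^*).
\]
Then $P(0,0)=\lim_{N\to\infty}\sum_{k\in L^*}\sigma_N(k)P_k$.
Here $\sigma_N(k)=\prod_i\max(0,1-|n_i|/N)$, where the $n_i$ are the
coordinates of $(k,k^\star)$ in a fixed basis of the dual lattice.
These weights are non-negative, have finite support, and increase to $1$.

\begin{theorem}[Diffraction formula]\label{th:diff}
For every admissible $f$, the Fourier transform of $\gamma_\omega$ is the
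positive, translation bounded pure point measure
\[
\widehat{\gamma_\omega}=\sum_{k\in L^*}|c(k)|^2\,\delta_k
=\frac1{|\det(\widetilde L)|^2}\sum_{k\in L^*}
|\widehat f(-k^\star)|^2\,\delta_k.
\]
\end{theorem}

\begin{proof}
For a Schwartz function $\varphi$ on $\R^d$, define the
$\widetilde L$-periodic function
\[
P(t,u)=\sum_{x\in L}\widehat\varphi(t+x)\,h(u+x^\star).
\]
For $(t,u)$ in a bounded set, the terms have modulus
$\lesssim v(x)\,w(x^\star)$.
So the series converges locally uniformly by (\ref{eq:count}), and $P$ is
continuous.
Integrating term by term, and noting that the translates of $F$ tile
$\R^d\times\R^m$, we find
\[
P_k=\frac1D\int\widehat\varphi(t)\,e(k\cdot t)\,dt
\int h(u)\,e(k^\star\cdot u)\,du
=\frac1D\,\varphi(k)\,\widehat h(-k^\star)=\varphi(k)\,|c(k)|^2.
\]
As $P(0,0)=\gamma_\omega(\widehat\varphi)$, Fej\'er's theorem reads
\begin{equation}\label{eq:fejer}
\gamma_\omega(\widehat\varphi)=\lim_{N\to\infty}
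\sum_{k\in L^*}\sigma_N(k)\,|c(k)|^2\,\varphi(k).
\end{equation}

Put $\mu=\sum_{k\in L^*}|c(k)|^2\delta_k$.
If $\varphi\ge0$, monotone convergence in (\ref{eq:fejer}) yields
\[
\mu(\varphi)=\gamma_\omega(\widehat\varphi)
\le|\gamma_\omega|(|\widehat\varphi|)<\infty.
\]
Translating $\varphi$ does not change $|\widehat\varphi|$.
Choosing $\varphi\ge1_K$ for a compact set $K$, we see that $\mu$ is
translation bounded.
Hence every Schwartz function $\varphi$ is $\mu$-integrable, and dominated
convergence in (\ref{eq:fejer}) gives
$\gamma_\omega(\widehat\varphi)=\mu(\varphi)$.
\end{proof}

\noindent{\bf Remark.}
The decay exponent $m+\alpha$ cannot be lowered to $m$.
For $f(u)=(1+|u|)^{-m}$ and $R>\rho_1$, formula (\ref{eq:riemann}) with $r=1$
shows that $\omega(B_R)$ is at least a positive multiple of
$\vol(B_{R-\rho_1})\int f(u)\,du=\infty$.

\section{Applications to regular model sets}

Let $W\subset\R^m$ be bounded, with boundary of measure zero.
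Then $1_W$ is admissible, and so is $1_Wf$ for every continuous $f$.
The comb with weight $1_W$ is the Dirac comb of the model set
$\{x\in L\,|\,x^\star\in W\}$.
By Theorem~\ref{th:fb}, this set has density $\vol(W)/D$.
By Theorems~\ref{th:auto} and~\ref{th:diff}, its autocorrelation exists and has
Fourier transform
\[
\frac1{D^2}\sum_{k\in L^*}|\widehat{1_W}(-k^\star)|^2\,\delta_k.
\]
The diffraction formula for regular model sets, from which the original proof
for dense combs starts, is thus a special case of the argument in Section~3.

The proofs use only that the unit ball is bounded, has positive volume, and has
a boundary of measure zero.
They apply unchanged to the dilates of any set with these three properties.
They do rely on dilations of direct space.
For arbitrary van Hove sequences and locally compact Abelian groups, we refer
to Lenz and Richard~(2007) and Feichtinger et al.~(2024).
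It would be of interest to find a substitute for Lemma~\ref{lem:grid} that
keeps the proof equally short in that generality.

\end{document}
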